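\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\def\R{{\mathbb{R}}}
\def\bE{{\mathbb{E}}}
\def\cB{{\mathscr{B}}}
\def\cD{{\mathscr{D}}}
\def\cH{{\mathscr{H}}}
\def\cL{{\mathscr{L}}}
\def\cS{{\mathscr{S}}}
\def\ve{\varepsilon}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\def\BWGL{{\rm BWGL}}
\def\WLD{{\rm WLD}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lower densities and flatness]{A traveling salesman theorem for lower densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

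\begin{abstract}
Let $E$ be an arbitrary bounded subset of a Hilbert space. We show that the sum of $r_B^d$ over the balls of a multiresolution family in which $E$ is far from every $d$-plane is controlled by $\cH^d(E)$ and the same sum over the balls in which the density of Hausdorff content drops below $1$. No regularity is assumed, and the constants do not depend on the ambient dimension.

In $\R^n$ we prove a converse. Up to the choice of parameters, the traveling salesman sum of a compact set $E$ is comparable to the least value of measure plus lower density sum among the compact sets containing $E$. We also show that the weak lower density condition does not imply big pieces of Lipschitz graphs. This answers the two questions left open by Azzam and Hyde.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By theorems of Besicovitch, Marstrand and Mattila \cite{Bes38,Mar61,Mat75}, a Borel set $E\subseteq\R^n$ of finite $\cH^d$-measure is $d$-rectifiable exactly when
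\[
\lim_{r\to0}\frac{\cH^d(E\cap B(x,r))}{(2r)^d}=1\quad\mbox{for $\cH^d$-a.e. }x\in E.
\]
The upper density is at most $1$ almost everywhere, so this is really a condition on the lower density. It is enough for the lower density to be close to $1$. This follows from Preiss' theorem \cite{Pr87}, and a threshold independent of $n$ is attributed to Chleb\'ik (see \cite{Mattila}). For $d=1$, a recent preprint of Wang and Zhao \cite{WZ} obtains the sharp threshold $\frac12$ in Hilbert space.

The aim of this paper is a quantitative form of the density theorem which, like Jones' traveling salesman theorem \cite{Jon90}, applies to all sets and goes in both directions. We first recall how flatness is measured. Let $H$ be a real Hilbert space of dimension at least $d$, possibly infinite. For $E\subseteq H$ and a ball $B$ of radius $r_B$ centered on $E$, put
\[
b\beta_E(B)=\frac1{r_B}\inf_P\max\Big\{\sup_{y\in E\cap B}\dist(y,P),\ \sup_{y\in P\cap B}\dist(y,E)\Big\},
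\]
where $P$ ranges over affine $d$-planes. If $E$ is bounded, choose maximal $2^{-k}$-separated sets $X_k\subseteq E$ and let
\[
\cB_k=\{B(x,2^{-k}):x\in X_k\},\qquad \cB=\cB^E=\bigcup_{2^{-k}\le\diam E}\cB_k .
\]
The sum associated with the \emph{bilateral weak geometric lemma} is
\[
\BWGL_{A,\eta}(E)=\sum\{r_B^d: B\in\cB,\ b\beta_E(AB)>\eta\}.
\]
If $R$ is a Christ--David cube of $E$ (see Section \ref{s:notation}), there is a local version
\[
\BWGL(C_0,\eta,R)=\sum\{\ell(Q)^d:Q\in\cD(R),\ b\beta_E(C_0B_Q)\ge\eta\}.
\]

Recall that $E$ is \emph{Ahlfors $d$-regular} if $\cH^d(E\cap B(x,r))\sim r^d$ for $x\in E$ and $0<r<\diam E$. Such a set is \emph{uniformly rectifiable} (UR) if in each of these balls a fixed proportion of its measure lies on the image of a subset of a $d$-dimensional ball of radius $r$ under a map with fixed Lipschitz constant. David and Semmes \cite{DS93} proved that an Ahlfors regular subset of $\R^n$ is UR if and only if $\BWGL(C_0,\eta,R)\lec_\eta\ell(R)^d$ for all $R$ and $\eta$. Bate, Hyde and Schul \cite{BHS} extended this to metric spaces, where they also show that one small $\eta$ suffices.

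The sum keeps its meaning without Ahlfors regularity. Suppose that a closed set $E\subseteq\R^n$ is \emph{lower content regular}, that is, $\cH^d_\infty(E\cap B(x,r))\gec r^d$ for $x\in E$ and $0<r<\diam E$. The traveling salesman theorem of Azzam and Schul \cite{AS18}, in the form given by Azzam and Villa \cite{AV21}, says that for $C_0>1$ and small $\eta$,
\begin{equation}\label{e:tst}
\cH^d(R)+\BWGL(C_0,\eta,R)\sim \ell(R)^d+\sum_{Q\in\cD(R)}\beta_E^{d,2}(3B_Q)^2\ell(Q)^d,
\end{equation}
where $\beta^{d,2}_E$ is the $L^2$ Jones number defined with Hausdorff content. For this reason we call $\cH^d+\BWGL$ the \emph{traveling salesman sum}. Hyde \cite{Hyd1,Hyd2} has versions of \eqref{e:tst} for general sets and for Hilbert space.

Azzam and Hyde \cite{AH22} introduced a quantitative lower density condition. Call a ball $B(x,r)$ centered on $E$ \emph{$\ve$-deficient} if there are $y\in E\cap B(x,r)$ and $0<t<r$ with
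\begin{equation}\label{e:def}
\cH^d_\infty(E\cap B(y,t))<(2t)^d-\ve(2r)^d .
\end{equation}
An Ahlfors regular set satisfies the \emph{weak lower density condition} (WLD) if, for every $\ve>0$, the pairs $(x,r)$ with $B(x,r)$ $\ve$-deficient form a Carleson set. They proved that in $\R^n$ this implies UR, using a compactness argument and Tolsa's work on uniform measures \cite{Tol15}. They observed that the converse fails for a segment with many small gaps, and they left two questions open. Does the lower density condition control the BWGL sum of a set that is only lower content regular? Does WLD imply big pieces of Lipschitz graphs?

Define
\[
\WLD_\ve(E)=\sum\{r_B^d:B\in\cB\mbox{ is $\ve$-deficient}\}.
\]
Let $\WLD^{\cS}_\ve(E)$ be the same sum with the spherical content $\cS^d_\infty$ in place of $\cH^d_\infty$ in \eqref{e:def}. Since $\cH^d_\infty\le\cS^d_\infty$, we have $\WLD^\cS_\ve\le\WLD_\ve$. Our first result makes no regularity assumption on $E$.

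\begin{theorem}\label{t:main}
Let $d\ge1$ be an integer, $A\ge1$ and $\eta\in(0,1)$. There are $\ve>0$ and $C<\infty$, depending only on $d$, $A$ and $\eta$, such that every bounded subset $E$ of a Hilbert space satisfies
\[
\BWGL_{A,\eta}(E)\le C\big(\cH^d(E)+\WLD^\cS_\ve(E)\big)\le C\big(\cH^d(E)+\WLD_\ve(E)\big).
\]
One can take $\ve=c(\eta/A)^p$, where $c$ and $p$ depend only on $d$.
\end{theorem}

The rigidity of uniform measures cannot give such a statement, because it fails in infinite dimensions. For instance, the curve $t\mapsto\mathbf 1_{[0,t]}$ in $L^2$, extended to $t\in\R$, is nowhere flat and carries a measure giving mass $2r^2$ to each ball of radius $r$ centered on it.

Theorem \ref{t:main} has a local version, which answers the first question affirmatively and does not need lower content regularity. Let $\WLD(\ve,R)$ be the sum of $\ell(Q)^d$ over those $Q\in\cD(R)$ for which $B_Q$ is $\ve$-deficient.

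\begin{corollary}\label{c:cubes}
Let $E$ be a closed doubling subset of a Hilbert space, for example any closed subset of $\R^n$. For $C_0\ge1$ and $\eta\in(0,1)$ there is $\ve>0$ such that, for every cube $R$,
\[
\BWGL(C_0,\eta,R)\lec\cH^d(R)+\WLD(\ve,R).
\]
The constants depend only on $d$, $C_0$, $\eta$, the doubling constant and the constant $c_0$ in \eqref{e:cubes}. In particular, an Ahlfors regular subset of a Hilbert space is UR as soon as its $\ve$-deficient balls form a Carleson set for one sufficiently small $\ve$.
\end{corollary}

Our second result says that the only obstruction to a converse is the presence of gaps, and that these can be filled at a cost comparable to the traveling salesman sum. For a compact set $E\subseteq\R^n$, let
\[
\cL_\ve(E)=\inf\big\{\cH^d(F)+\WLD_\ve(F):E\subseteq F\subseteq\R^n,\ F\mbox{ compact}\big\},
\]
where the infimum also runs over the nets of $F$. This quantity involves only Hausdorff measure and content. It plays the role of the length of the shortest curve through $E$ in Jones' theorem.

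\begin{theorem}\label{t:tst}
Let $1\le d\le n$ and let $E\subseteq\R^n$ be compact.
\begin{enumerate}
\item For all $A\ge1$ and $\eta\in(0,1)$ there is $\ve=\ve(d,A,\eta)>0$ such that
\[
\cH^d(E)+\BWGL_{A,\eta}(E)\lec_{n,A,\eta}\cL_\ve(E).
\]
\item For all $\ve\in(0,1)$, with $\eta=\ve/(2000d)$,
\[
\cL_\ve(E)\lec_{n,\ve}\cH^d(E)+\BWGL_{10,\eta}(E).
\]
\end{enumerate}
\end{theorem}

The BWGL sums over nets and over cubes bound one another once the dilation and the threshold are changed by constant factors. So if $E$ is also lower content regular, $d<n$ and $\ve$ is small, then \eqref{e:tst} shows that $\cL_\ve(E)$ is comparable to $(\diam E)^d$ plus the square sum of the $\beta$-numbers of $E$. For Ahlfors regular sets we obtain a characterization of UR by lower densities, see Remark \ref{r:UR}.

The answer to the second question is negative. An Ahlfors regular set $E\subseteq\R^n$ has \emph{big pieces of Lipschitz graphs} (BPLG) if there are $L,c>0$ such that, for all $x\in E$ and $0<r<\diam E$, some $L$-Lipschitz graph $\Gamma$ over a $d$-plane satisfies $\cH^d(\Gamma\cap E\cap B(x,r))\ge cr^d$.

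\begin{theorem}\label{t:bplg}
For all $1\le d<n$ there is an Ahlfors $d$-regular set in $\R^n$ which satisfies WLD and does not have BPLG.
\end{theorem}

The set is a version of Hrycak's Venetian blind example, which was proposed as a test case in \cite{AH22}.

The proof of Theorem \ref{t:main} has two steps. First, an efficient cover of $E$ by very small balls defines a measure. If this measure gives some larger ball too much mass, the cover can be improved, and the total improvement over all scales is controlled by $\cH^d(E)$. This replaces the geometric martingales of \cite{Sch07,AH22}, and is closer in spirit to the Frostman construction in \cite{AV21}. Second, the resulting upper bound holds for balls with \emph{arbitrary} centers. The Gaussian average of the measure is therefore almost maximal at every nearby point of $E$, and its second derivatives force flatness. The use of Gaussian moments and of the trace of the second moment comes from Preiss \cite{Pr87}.

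For Theorem \ref{t:tst} we add a few flat discs to each ball where $E$ is not flat. Villa \cite{Vil} used skeleta of cubes in a similar way to cover lower content regular sets by topologically stable surfaces. The iteration in Lemma \ref{l:cross} is a simple form of Reifenberg's construction (see \cite{DT12}).

We do not find the best value of $\ve$ in Theorem \ref{t:main}, and the constants in Theorem \ref{t:tst} depend on $n$. The second step above uses the inner product, so we prove nothing about densities with respect to other norms.

\section{Notation}\label{s:notation}

The notation $a\lec b$ means $a\le Cb$, with subscripts indicating what $C$ may depend on, and $a\sim b$ means $a\lec b\lec a$. Dependence on $d$ is always allowed. Balls are closed, $x_B$ and $r_B$ are the center and radius of $B$, and $\lambda B=B(x_B,\lambda r_B)$. We write $\pi_P$ for the orthogonal projection onto a plane $P$.

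For $0<\rho\le\infty$, let
\begin{align*}
\cH^d_\rho(F)&=\inf\Big\{\sum(\diam U_i)^d:F\subseteq\bigcup U_i,\ \diam U_i\le\rho\Big\},\\
\cS^d_\rho(F)&=\inf\Big\{\sum(2r_i)^d:F\subseteq\bigcup B(x_i,r_i),\ 0<r_i\le\rho\Big\},
\end{align*}
and $\cH^d=\sup_\rho\cH^d_\rho$. Both quantities increase as $\rho$ decreases, and
\begin{equation}\label{e:SH}
\cH^d_\infty(F)\le\cS^d_\rho(F)\le2^d\cH^d(F).
\end{equation}
An $L$-Lipschitz map multiplies $\cH^d_\infty$ by at most $L^d$. By the isodiametric inequality, a flat $d$-dimensional disc of radius $t$ has $\cH^d_\infty$-content $(2t)^d$.

We use Christ--David cubes as in \cite{AH22}. For each $j$, the cubes of side $\ell(Q)=2^{-j}$ partition $E$. These partitions are nested, and there are $c_0\in(0,1)$ and points $x_Q\in Q$ with
\begin{equation}\label{e:cubes}
E\cap B(x_Q,c_0\ell(Q))\subseteq Q\subseteq B(x_Q,\ell(Q)).
\end{equation}
We put $B_Q=B(x_Q,3\ell(Q))$ and let $\cD(R)$ consist of $R$ and its descendants. A set of pairs $(x,r)\in E\times(0,\infty)$ is a \emph{Carleson set} if its $d\cH^d(x)\,dr/r$-measure inside $B(x_0,t)\times(0,t)$ is $\lec t^d$ for all $x_0\in E$ and $t>0$.

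\section{Measures from efficient covers}\label{s:covers}

In this section $E\subseteq H$ is bounded, $\cH^d(E)<\infty$, and deficiency is defined using $\cS^d_\infty$. Only the triangle inequality is used here.

\begin{definition}
Let $M\ge1$ and $\delta\in(0,1)$. A ball $B=B(x,r)$ centered on $E$ is \emph{$(M,\delta)$-balanced} if there is a finite measure $\nu$, carried by countably many points within distance $\delta r$ of $E$, such that for all $0<t\le Mr$,
\begin{align}
\nu(B(p,t))&\le(2t)^d+\delta r^d\quad\mbox{for all }p\in H,\label{e:upper}\\
\nu(B(y,t))&\ge(2t)^d-\delta r^d\quad\mbox{for all }y\in E\cap MB.\label{e:lower}
\end{align}
\end{definition}

\begin{proposition}\label{p:packing}
Let $M=2^m$ with $m\ge1$ an integer, let $\delta\in(0,1)$, and put $\ve=\frac14\delta(4M)^{-d}$. Then
\[
\sum\{r_B^d:B\in\cB\mbox{ is not $(M,\delta)$-balanced}\}\lec_{M,\delta}\cH^d(E)+\WLD^\cS_\ve(E).
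\]
\end{proposition}

\begin{proof}
Implicit constants depend on $d$, $M$ and $\delta$. Fix $J$ so large that $2^{-J}\le\min\{\delta,\frac1{12}\}$ and, whenever $\rho=2^{-J}r$,
\begin{equation}\label{e:J}
(2t+2\rho)^d\le(2t)^d+\tfrac14\delta r^d\quad\mbox{for }0\le t\le4Mr.
\end{equation}
Let $a_k>0$ be a summable sequence. We work at one scale $r=2^{-k}\le\diam E$ at a time, with $\rho=2^{-J}r$.

\emph{Construction of the measure.} Cover $E$ by balls $B(x_i,r_i)$, each meeting $E$, with $r_i\le\rho$ and $\sum(2r_i)^d\le\cS^d_\rho(E)+a_k$. Let $\mu$ be the sum of the point masses of weight $(2r_i)^d$ at $x_i$. A ball of the cover that meets $B(y,t-\rho)$ has its center in $B(y,t)$, so
\begin{equation}\label{e:mulower}
\mu(B(y,t))\ge\cS^d_\infty(E\cap B(y,t-\rho))\quad\mbox{for }t>\rho .
\end{equation}

If some ball $B(p,t)$ with $t\le4Mr$ has mass greater than $(2t)^d+\delta r^d$, delete all the atoms in it and record the ball $B(p,t+\rho)$. Repeat this with the remaining measure for as long as possible. Each step deletes mass at least $\delta r^d$, so the process stops. Let $\nu$ be the remaining measure and $\sigma=\mu-\nu$. Then \eqref{e:upper} holds for all $t\le4Mr$, and $\nu$ is carried by points within $\delta r$ of $E$.

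Suppose that step $j$ deletes mass $m_j$ from $B(p_j,t_j)$, and let $s_j=m_j-(2t_j+2\rho)^d$. By \eqref{e:J}, $s_j\ge\frac12\delta r^d$, and hence $m_j\le s_j+(10Mr)^d\lec s_j$. The recorded balls, together with the original balls whose centers were not deleted, still cover $E$. Their radii are at most $8Mr$, so $\cS^d_{8Mr}(E)\le\mu(H)-\sum s_j$. Therefore
\begin{equation}\label{e:sigma}
\sigma(H)\lec\Delta_k:=\cS^d_\rho(E)-\cS^d_{8Mr}(E)+a_k .
\end{equation}
The differences telescope, and \eqref{e:SH} gives
\begin{equation}\label{e:telescope}
\sum_k\Delta_k\le(J+m+3)\,2^d\cH^d(E)+\sum_ka_k .
\end{equation}

\emph{Discarding balls.} The balls $\frac13B$, $B\in\cB_k$, are disjoint. Call $B\in\cB_k$ \emph{solid} if $\nu(\frac13B)\ge2^{-d-2}r^d$. If $B$ is not $\ve$-deficient, then \eqref{e:mulower} gives
\[
\mu(\tfrac13B)\ge(r/2)^d-\ve(2r)^d\ge2^{-d-1}r^d.
\]
So a ball that is neither deficient nor solid has $\sigma(\frac13B)\ge2^{-d-2}r^d$, and the sum of $r^d$ over such balls is $\lec\Delta_k$.

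By the upper bound on $\nu$ at radius $4Mr$,
\begin{equation}\label{e:overlap}
\mbox{any ball of radius $3Mr$ contains $\lec1$ centers of solid balls.}
\end{equation}
This takes the place of the doubling property. We discard three families of solid balls.
\begin{enumerate}
\item[(i)] Those with $\sigma(2MB)>\frac12\delta r^d$. By \eqref{e:overlap} the balls $2MB$ have bounded overlap, so the sum of $r^d$ over this family is $\lec\sigma(H)\lec\Delta_k$.
\item[(ii)] Those with $2Mr>\diam E$. This concerns at most $m+1$ values of $k$. For each of them the sum is $\lec\nu(H)\lec\cH^d(E)+a_k$.
\item[(iii)] Those with $2Mr\le\diam E$ whose center is within $3Mr$ of the center of an $\ve$-deficient ball in $\cB_{k-m-1}$. By \eqref{e:overlap}, their sum over all $k$ is $\lec\WLD^\cS_\ve(E)$.
\end{enumerate}

\emph{The remaining balls are balanced.} Let $B\in\cB_k$ be solid and not discarded, and let $y\in E\cap MB$ and $t\le Mr$. If $t\le\rho$, then \eqref{e:lower} is trivial by \eqref{e:J}. Otherwise take a ball of $\cB_{k-m-1}$ containing $y$. It has radius $2Mr$ and, by (iii), it is not deficient. By (i), \eqref{e:mulower} and \eqref{e:J},
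\[
\nu(B(y,t))\ge(2t-2\rho)^d-\ve(4Mr)^d-\tfrac12\delta r^d\ge(2t)^d-\delta r^d .
\]
Thus $B$ is balanced. Now sum the estimates over $k$, use \eqref{e:telescope}, and let $\sum a_k\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Proposition \ref{p:packing}, it remains to show that balanced balls are flat.

\subsection{Approximation by planes}

We begin with one-sided flatness. In this subsection, $C$ and the implicit constants depend only on $d$.

\begin{lemma}\label{l:gauss}
Let $a>0$ be small enough in terms of $d$, and let $0\in E\subseteq H$. Suppose that $\nu$ is a finite measure carried by a countable set, and that
\begin{align*}
\nu(B(p,t))&\le(2t)^d+a^3&&\mbox{for all }p\in H,\ t>0,\\
\nu(B(y,t))&\ge(2t)^d-a^3&&\mbox{for all }y\in E\cap B(0,1),\ 0<t\le1/a .
\end{align*}
Then there is a $d$-dimensional subspace $P$ with $\dist(y,P)\le Ca^{5/4}$ for all $y\in E\cap B(0,a)$.
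\end{lemma}

\begin{proof}
For smooth, rapidly decaying $f$, Fubini's theorem gives
\begin{equation}\label{e:cake}
\int f(|z-p|)\,d\nu(z)=-\int_0^\infty f'(t)\,\nu(B(p,t))\,dt .
\end{equation}
Let $\kappa=\int_0^\infty(2t)^d\,te^{-t^2/2}\,dt$ and
\[
G(p)=\frac1\kappa\int e^{-|z-p|^2/2}\,d\nu(z).
\]
The range $t>1/a$ contributes $O(a^3)$ to $\kappa$. So \eqref{e:cake} and the hypotheses give
\begin{equation}\label{e:G}
G\le1+Ca^3\ \mbox{ on }H,\qquad G\ge1-Ca^3\ \mbox{ on }E\cap B(0,1).
\end{equation}

Let $\bE$ denote expectation for the probability measure proportional to $e^{-|z|^2/2}d\nu(z)$. For $f(t)=t^2e^{-t^2/2}$, integration by parts gives $-\int_0^\infty f'(t)(2t)^d\,dt=d\kappa$. Using \eqref{e:cake} with this $f$, and then with $e^{-t^2/4}$, we obtain
\begin{equation}\label{e:trace}
\bE|z|^2=d+O(a^3),\qquad\bE\,|z|^3e^{|z|}\le C .
\end{equation}

Put $b=\bE z$ and $q(v)=\bE(v\cdot z)^2$. Completing the square shows that
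\[
\bE e^{v\cdot z}=e^{|v|^2/2}\,\frac{G(v)}{G(0)} .
\]
Expand both exponentials to second order and use \eqref{e:G} and \eqref{e:trace}. This gives
\begin{align}
2v\cdot b+q(v)&\le|v|^2+C(a^3+|v|^3)&&\mbox{for }|v|\le1,\label{e:qupper}\\
2y\cdot b+q(y)&\ge|y|^2-C(a^3+|y|^3)&&\mbox{for }y\in E\cap B(0,1).\label{e:qlower}
\end{align}
Adding \eqref{e:qupper} for $v$ and $-v$ with $|v|=a$, we find $q(v)\le(1+Ca)|v|^2$, and by homogeneity this holds for all $v$. Taking $|v|=a^{3/2}$ in \eqref{e:qupper} and using $q\ge0$, we find $|b|\le Ca^{3/2}$. Hence \eqref{e:qlower} yields
\begin{equation}\label{e:qE}
q(y)\ge|y|^2-Ca^{5/2}\quad\mbox{for }y\in E\cap B(0,a).
\end{equation}

The form $q$ is nonnegative and has trace $\bE|z|^2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, and let $P$ be spanned by orthonormal eigenvectors for the first $d$ of them. We have $\lambda_1\le1+Ca$. By \eqref{e:trace}, for small $a$,
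\[
\lambda_{d+1}\le\frac{d+Ca^3}{d+1}\le1-\frac1{2d+2}.
\]
(If $\dim H=d$, there is nothing to prove.) Thus
\[
q(y)\le(1+Ca)|y|^2-\frac{\dist(y,P)^2}{2d+2}.
\]
Comparing this with \eqref{e:qE} gives $\dist(y,P)^2\le Ca^{5/2}$ for $y\in E\cap B(0,a)$.
\end{proof}

\begin{proposition}\label{p:flat}
Let $A\ge1$ and $\eta\in(0,1)$, and let $a=c\eta^{6d^2}$ with $c=c(d)$ small. If $M\ge6A/a^2$ and $\delta=a^3$, then every $(M,\delta)$-balanced ball $B$ satisfies $b\beta_E(AB)\le\eta$.
\end{proposition}

\begin{proof}
Translate and rescale so that $AB=B(0,1)$. Then $\delta r_B$ and $\delta r_B^d$ are at most $a^3$, and $Mr_B\ge6/a^2$. Restrict $\nu$ to $B(0,6/a^2)$. The restricted measure satisfies $\nu(B(p,t))\le(2t)^d+a^3$ for all $t>0$, since for $t\ge6/a^2$ this follows from the bound on its total mass. It satisfies the corresponding lower bound for $y\in E\cap B(0,3/a)$ and $t\le3/a^2$.

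Apply Lemma \ref{l:gauss} to the set $E/\tau$ and the measure $U\mapsto\tau^{-d}\nu(\tau U)$, where $\tau=3/a$. We obtain a $d$-dimensional subspace $P$ and a number $h\le Ca^{1/4}$ such that all points of $E\cap B(0,3)$, and all atoms of $\nu$ in $B(0,2)$, are within $h$ of $P$. In particular $h\le\eta$.

It remains to rule out a point $w\in P\cap B(0,1)$ with $\dist(w,E)>\eta$. Choose $s=c_1(d)\eta^d\le\eta/4$ so that
\[
(2+s)^d-(\eta/2)^d\le2^d-\tfrac12(\eta/2)^d ,
\]
and let
\[
U=\{p\in P:|p|\le2+s,\ |p-w|\ge\eta/2\}.
\]
We have $h<s$ if $c$ is small. Each atom $z\in B(0,2)$ satisfies $|z-w|\ge\eta-a^3\ge\frac34\eta$. So $P\cap B(z,s)$ is contained in $U$, and it is a disc of radius at least $(s^2-h^2)^{1/2}$. Integrating $\nu(B(p,s))$ over $p\in U$ with respect to Lebesgue measure on $P$ gives
\[
(s^2-h^2)^{d/2}\,\nu(B(0,2))\le\big(2^d-\tfrac12(\eta/2)^d\big)\big((2s)^d+a^3\big).
\]
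Since $\nu(B(0,2))\ge4^d-a^3$, it follows that
\[
(1-h^2/s^2)^{d/2}(4^d-a^3)\le\big(2^d-\tfrac12(\eta/2)^d\big)(2^d+a^3s^{-d}).
\]
The numbers $h^2/s^2$, $a^3$ and $a^3s^{-d}$ are all $\lec c^{1/2}\eta^d$. For small $c$ the last inequality is therefore false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\cH^d(E)<\infty$. Take $a$ and $\delta$ from Proposition \ref{p:flat}, and let $M$ be the least power of $2$ with $M\ge6A/a^2$. No ball counted in $\BWGL_{A,\eta}(E)$ is $(M,\delta)$-balanced, so Proposition \ref{p:packing} gives the result. The value $\ve=\frac14\delta(4M)^{-d}$ is bounded below by a constant times a power of $\eta/A$, and decreasing $\ve$ only increases $\WLD^\cS_\ve(E)$.
\end{proof}

\subsection{Localization to cubes}

\begin{proof}[Proof of Corollary \ref{c:cubes}]
Let $A=3C_0+1$. Call $Q\in\cD(R)$ \emph{peripheral} if $\ell(Q)>\diam R$ or if $B(x_Q,5A\ell(Q))$ meets $E\setminus R$. We claim that, for small $\ve$,
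\begin{equation}\label{e:periph}
\ell(R)^d+\sum_{Q\ {\rm peripheral}}\ell(Q)^d\lec\cH^d(R)+\WLD(\ve,R).
\end{equation}

The cubes with $B_Q$ deficient are counted on the right. For any other $Q\in\cD(R)$, the set $E_Q=E\cap B(x_Q,\frac12c_0\ell(Q))\subseteq Q$ has $\cH^d_\infty(E_Q)\gec\ell(Q)^d$. This accounts for the term $\ell(R)^d$. It also gives $\ell(Q)\lec\diam R$, so such cubes with $\ell(Q)>\diam R$ belong to boundedly many generations. If instead $B(x_Q,5A\ell(Q))$ meets $E\setminus R$, then every point of $E_Q$ is at distance $\sim\ell(Q)$ from $E\setminus R$. Within one generation the sets $E_Q$ are disjoint. So in both cases they have bounded overlap, and \eqref{e:periph} follows.

Now apply Theorem \ref{t:main} to the set $R$, with parameters $A$ and $\eta/3$, and let $\ve'$ be the resulting constant. Suppose that $Q$ is not peripheral and $b\beta_E(C_0B_Q)\ge\eta$. Take $B\in\cB^R$ of radius $\ell(Q)$ containing $x_Q$. Then $C_0B_Q\subseteq AB$ and $E\cap C_0B_Q\subseteq R$, so $b\beta_R(AB)\ge\eta/2$. By doubling, each $B$ arises from boundedly many $Q$.

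Next let $B(x,r)\in\cB^R$ be $\ve'$-deficient for $R$, with $y$ and $t$ as in \eqref{e:def}. The balls with $r>\ell(R)$ contribute $\lec\ell(R)^d$. If $r\le\ell(R)$, let $Q\ni y$ have side $r$. Either $Q$ is peripheral, or $E\cap B(y,t)=R\cap B(y,t)$, in which case $B_Q$ is $3^{-d}\ve'$-deficient for $E$. Each $Q$ arises from boundedly many balls. Taking $\ve\le3^{-d}\ve'$ and using \eqref{e:periph}, we obtain the stated inequality.

Finally, suppose $E$ is Ahlfors regular. If $B_Q$ is $\ve$-deficient, then $B(x,r)$ is $4^{-d}\ve$-deficient for all $x\in Q$ and $6\ell(Q)\le r\le12\ell(Q)$. So the Carleson condition at level $4^{-d}\ve$ gives $\WLD(\ve,R)\lec\ell(R)^d$, and hence $\BWGL(C_0,\eta,R)\lec\ell(R)^d$. By \cite[Theorem B]{BHS} and the paragraph on BWGL$(\ve)$ in the introduction of that paper, an Ahlfors regular metric space is UR if its balls that are $\eta$-far from normed balls in the Gromov--Hausdorff sense form a Carleson set for one sufficiently small $\eta$. This distance is bounded by a constant times $b\beta_E$, so $E$ is UR.
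\end{proof}

\section{Proof of Theorem \ref{t:tst}}

In this section implicit constants may depend on $n$.

\subsection{Passing to subsets}

\begin{proof}[Proof of Theorem \ref{t:tst}(1)]
Let $F\supseteq E$ be compact. We will show that, for $\ve\le2^{-d-1}$,
\begin{equation}\label{e:subset}
\BWGL_{A,\eta}(E)\lec_{A,\eta}\BWGL_{A+1,\eta/8}(F)+\cH^d(F)+\WLD_\ve(F).
\end{equation}
Since $\cH^d(E)\le\cH^d(F)$, the result then follows from Theorem \ref{t:main} applied to $F$.

Let $B=B(x,r)\in\cB^E$ have $b\beta_E(AB)>\eta$, and choose $B'\in\cB^F$ of radius $r$ containing $x$. The balls $B$ with $b\beta_F((A+1)B')>\eta/8$ are controlled by the first term in \eqref{e:subset}.

For any other $B$, there is a plane $P$ such that $F\cap AB$ lies within $\eta Ar/2$ of $P$, and $P\cap AB$ lies within $\eta Ar/2$ of $F$. As $E\subseteq F$ and $b\beta_E(AB)>\eta$, some point of $P\cap AB$ is farther than $\eta Ar$ from $E$. Hence there is $w_B\in F\cap2AB$ with $\dist(w_B,E)>\eta r/2$.

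Let $s$ be the power of $2$ in $(\eta r/8,\eta r/4]$, and take a ball of $\cB^F$ of radius $s$ containing $w_B$. If it is $\ve$-deficient, we charge $B$ to it. Each deficient ball is charged boundedly many times. If it is not deficient, then
\[
\cH^d(F\cap B(w_B,s/2))\ge s^d-\ve(2s)^d\gec_\eta r^d .
\]
Every point of $B(w_B,s/2)$ is at distance at least $\eta r/4$ from $E$ and at most $3Ar$ from $x$. So these balls have bounded overlap, and the corresponding sum is $\lec\cH^d(F)$.
\end{proof}

\subsection{Filling the gaps}

Fix $\ve\in(0,1)$, and put $\theta=\ve/(100d)$ and $\eta=\theta/20$. We may assume $\diam E>0$. Call $B\in\cB=\cB^E$ \emph{good} if $b\beta_E(10B)\le\eta$, and \emph{bad} otherwise. For each good $B$ fix a plane $P_B$ such that
\begin{equation}\label{e:PB}
\dist(\cdot,P_B)\le\theta r_B\mbox{ on }E\cap10B,\qquad\dist(\cdot,E)\le\theta r_B\mbox{ on }P_B\cap10B .
\end{equation}
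The largest balls in $\cB$ have radius greater than $\frac12\diam E$, so they are bad. Therefore
\begin{equation}\label{e:top}
(\diam E)^d\lec\BWGL_{10,\eta}(E).
\end{equation}

\begin{lemma}\label{l:cross}
Let $B_0\in\cB_k$ be good, $r=2^{-k}$ and $P=P_{B_0}$. For $z\in P\cap5B_0$, let $L_z=\pi_P^{-1}(z)$. Then $L_z\cap B(z,40\theta r)$ meets $E$, or it meets $3B$ for some bad ball $B$ with $r_B\le r$.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. For $j\ge k$ write $r_j=2^{-j}$. Choose continuous functions $\varphi_B\ge0$, $B\in\cB_j$, with $\varphi_B$ supported in $2B$, such that $\sum\varphi_B\le1$ everywhere and $\sum\varphi_B=1$ on the $\frac12r_j$-neighborhood of $E$. Let $T_j$ be the radial retraction of $\R^n$ onto $B(0,9\theta r_j)$, and define
\[
f_j(u)=u+\sum_{B\in\cB_j\ {\rm good}}\varphi_B(u)\,T_j(\pi_{P_B}u-u).
\]
This map is continuous and moves points by at most $9\theta r_j$.

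We claim that if $\dist(u,E)\le8\theta r_j$, and all $B\in\cB_j$ with $u\in2B$ are good, then
\begin{equation}\label{e:step}
\dist(f_j(u),E)\le8\theta r_{j+1}.
\end{equation}
For each of these balls, \eqref{e:PB} gives $\dist(u,P_B)\le9\theta r_j$. So no truncation occurs, and $f_j(u)$ is a convex combination of the points $\pi_{P_B}u$. Fix one of the balls, $B^*$. Each $\pi_{P_B}u$ lies in $3B$, so it is within $\theta r_j$ of a point of $E\cap4B\subseteq10B^*$. Thus it is within $2\theta r_j$ of $P_{B^*}$. By convexity the same is true of $f_j(u)$. Using \eqref{e:PB} for $B^*$, we get $\dist(f_j(u),E)\le3\theta r_j$, which proves \eqref{e:step}.

Now let $l>k$ and $\Phi=f_{l-1}\circ\cdots\circ f_k$. This map moves points by at most $18\theta r$. So $u\mapsto z+u-\pi_P\Phi(u)$ maps the disc $P\cap B(z,20\theta r)$ to itself, and by Brouwer's theorem it has a fixed point $u_k$. Put $u_{j+1}=f_j(u_j)$ for $k\le j<l$. Then
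\[
u_l\in L_z\cap B(z,40\theta r),\qquad|u_j-u_l|\le18\theta r_j\le r_j .
\]
If $B\in\cB_j$ and $u_j\in2B$, then $u_l\in3B$, so $B$ is good by our assumption. Also $\dist(u_k,E)\le\theta r$ by \eqref{e:PB}. Induction using \eqref{e:step} gives $\dist(u_l,E)\le8\theta r_l$. Since $l$ is arbitrary and $E$ is compact, $L_z\cap B(z,40\theta r)$ meets $E$.
\end{proof}

Let $K=10\binom nd^{1/2}$. For a ball $B$, let $D_B$ be the union of the $\binom nd$ closed $d$-dimensional discs of radius $Kr_B$ that are centered at $x_B$ and parallel to coordinate planes. Then
\begin{equation}\label{e:block}
\mbox{every affine $(n-d)$-plane that meets $3B$ also meets $D_B$.}
\end{equation}
Indeed, write the plane as $p+W$ with $p\in3B$. By the Cauchy--Binet formula, the projection of $W$ onto some $n-d$ of the coordinates has determinant at least $\binom nd^{-1/2}$ in absolute value. Its inverse then has norm at most $\binom nd^{1/2}$. So there is $w\in W$ with $|w|\le3\binom nd^{1/2}r_B$ such that $p+w$ agrees with $x_B$ in those coordinates, and $p+w\in D_B$.

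\begin{proof}[Proof of Theorem \ref{t:tst}(2)]
Let
\[
F=E\cup\bigcup_{B\ {\rm bad}}D_B .
\]
There are finitely many balls at each scale, so $F$ is compact. Clearly $\cH^d(F)\lec\cH^d(E)+\BWGL_{10,\eta}(E)$. It remains to bound $\WLD_\ve(F)$.

Let $B(x,r)\in\cB^F$ be $\ve$-deficient for $F$, with $y\in F\cap B(x,r)$ and $t<r$ as in \eqref{e:def}. Put $\gamma=\ve/(10dK)$. We consider three cases.
\begin{enumerate}
\item[(a)] $r>\diam E$. Since $\diam F\lec\diam E$, these balls contribute $\lec(\diam E)^d$, which is controlled by \eqref{e:top}.
\item[(b)] There is a bad $B$ with $\gamma r\le r_B\le r$ and $|x_B-x|\le2Kr$. For a given $B$, the sum of $r^d$ over such balls is $\lec\gamma^{-d}r_B^d$.
\item[(c)] $y\in D_B$ for a bad $B$ with $r_B>r$. Deficiency prevents $F\cap B(y,t)$ from containing a $d$-disc of radius $t$. So $x$ is within $2r$ of the rim of one of the discs of $D_B$. For given $B$ and $r$ there are $\lec(r_B/r)^{d-1}$ such net points. The sum of $r^d$ over them and over $r<r_B$ is $\lec r_B^d$.
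\end{enumerate}
The total from these cases is $\lec_\ve\BWGL_{10,\eta}(E)$. We finish by showing that one of them must occur.

Suppose that none does. Then $y\in E$, or $y\in D_B$ with $r_B<\gamma r$. In either case $\dist(y,E)\le K\gamma r\le r/10$. Take $B_0\in\cB$ of radius $r$ containing a point of $E$ nearest to $y$. Since (b) fails, $B_0$ is good. With $P=P_{B_0}$ we have $\dist(y,P)\le(K\gamma+\theta)r$. Put
\[
\lambda=41\theta+(2K+3)\gamma<\ve/d .
\]
Note that $t>\lambda r$, since otherwise the right side of \eqref{e:def} would be negative.

Let $z\in P$ satisfy $|z-\pi_Py|\le t-\lambda r$. Then $|z-y|\le r$ and $z\in5B_0$. By Lemma \ref{l:cross}, $L_z\cap B(z,40\theta r)$ meets $E$ or meets $3B$ for a bad $B$ with $r_B\le r$. In the latter case $|x_B-x|\le6r$, so $r_B<\gamma r$ because (b) fails, and $L_z$ meets $D_B$ by \eqref{e:block}. In both cases $L_z$ contains a point of $F$ within $(40\theta+(K+3)\gamma)r$ of $z$. By the choice of $\lambda$, this point lies in $B(y,t)$.

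Thus $\pi_P(F\cap B(y,t))$ contains a disc of radius $t-\lambda r$, and
\[
\cH^d_\infty(F\cap B(y,t))\ge(2t-2\lambda r)^d\ge(2t)^d-d\lambda(2r)^d .
\]
This contradicts \eqref{e:def}.
\end{proof}

\begin{remark}\label{r:UR}
Let $E\subseteq\R^n$ be closed and Ahlfors regular, and let $R$ be a cube with $\ell(R)\le\diam E$. The argument for \eqref{e:periph}, with regularity in place of non-deficiency, bounds the sum over the peripheral cubes by a constant times $\ell(R)^d$. Away from those cubes, $\overline R$ and $E$ have the same numbers $b\beta$. So Theorem \ref{t:tst} and the characterization of UR by the BWGL give the following, for any fixed, sufficiently small $\ve$: the set $E$ is UR if and only if $\cL_\ve(\overline R)\lec\ell(R)^d$ for all such $R$.
\end{remark}

\section{Proof of Theorem \ref{t:bplg}}

We work in $\R^{d+1}=\R^2\times\R^{d-1}\subseteq\R^n$. Implicit constants depend only on $d$ unless stated otherwise.

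\subsection{Venetian blinds}

Fix an integer $N\ge100$, and let $\theta=\pi/N$ and $M=N^2$. The only segment of stage $0$ is $[0,1]\times\{0\}$. Given a segment $I$ of stage $k-1$, divide it into $M$ equal closed pieces. Replace each piece by the segment with the same midpoint that is turned through the angle $\theta$ and projects orthogonally onto that piece. These are the \emph{children} of $I$, and they are the segments of stage $k$. They have direction $k\theta$ and length $\ell_k=(M\cos\theta)^{-k}$.

For $0\le k\le N$ let $\Sigma_k$ be the union of the segments of stage $k$, and set $\ell_{N+1}=0$. Let $g_k:\Sigma_k\to\Sigma_{k-1}$ project each segment onto its parent. It moves points by at most $\theta\ell_k/2$.

Distinct segments of stage $k$ are at distance at least $\theta\ell_k/2$. Indeed, two children of one segment lie on parallel lines at least $\ell_k\cos\theta\sin\theta\ge\theta\ell_k/2$ apart. By induction, children of different segments are at distance at least
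\[
\tfrac12\theta\ell_{k-1}-\theta\ell_k\ge\tfrac14\theta\ell_{k-1}\ge\tfrac12\theta\ell_k .
\]
In particular $g_k$ is well defined. It is $1$-Lipschitz on the union of the children of one segment. By the last display, it increases the distance between points with different parents by a factor of at most $1+4\ell_k/\ell_{k-1}\le1+8/M$.

It follows that $h_k=g_{k+1}\circ\cdots\circ g_N:\Sigma_N\to\Sigma_k$, with $h_N$ the identity, has these properties.
\begin{enumerate}
\item[(H1)] It is onto and $(1+9/N)$-Lipschitz.
\item[(H2)] It moves points by at most $\theta\ell_{k+1}$.
\item[(H3)] It is one-to-one off a finite set, and multiplies length by $(\cos\theta)^{N-k}\in[\frac12,1]$.
\end{enumerate}

The map $g_1\circ\cdots\circ g_k:\Sigma_k\to\Sigma_0$ satisfies the same bounds as in (H1) and (H3). Hence
\begin{equation}\label{e:upperreg}
\cH^1(\Sigma_k\cap U)\le4\diam U\quad\mbox{for every set }U.
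\end{equation}
Given $y\in\Sigma_N$ and $r\le1$, choose $k$ with $\ell_{k+1}\le r\le\ell_k$. There is a segment of length $r/2$ in $\Sigma_k$ containing $h_k(y)$. By (H2) and (H3), its preimage lies in $B(y,r)$ and has length at least $r/2$. So the sets $\Sigma_N$ are Ahlfors $1$-regular, uniformly in $N$.

Let $K_N=\Sigma_N\times[0,1]^{d-1}$. These sets are uniformly Ahlfors $d$-regular. We extend $h_k$ by the identity in the last $d-1$ coordinates. A \emph{plate} of stage $k$ is a set $I\times[0,1]^{d-1}$, where $I$ is a segment of stage $k$.

\begin{lemma}\label{l:blindWLD}
For each $\ve>0$, the pairs $(x,r)\in K_N\times(0,1)$ for which $B(x,r)$ is $\ve$-deficient for $K_N$ form a Carleson set, with a constant independent of $N$.
\end{lemma}

\begin{proof}
Suppose first that $N<18d/\ve$. If $B(x,r)$ is deficient, then $x$ is within $2r$ of the relative boundary of a plate of stage $N$. This is a Carleson condition for each $N$, and there are only finitely many such $N$.

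Now let $N\ge18d/\ve$. Suppose that $y\in K_N$ and that $h_k(y)$ is at distance at least $r$ from the relative boundary of its plate. By (H1) and (H2), for $2\theta\ell_{k+1}<t<r$ the set $h_k(K_N\cap B(y,t))$ contains a disc of radius $t-2\theta\ell_{k+1}$. So for all $t<r$,
\begin{align*}
\cH^d_\infty(K_N\cap B(y,t))&\ge(1+9/N)^{-d}(2t-4\theta\ell_{k+1})_+^d\\
&\ge(2t)^d-\Big(\frac{9d}N+\frac{2d\theta\ell_{k+1}}r\Big)(2r)^d .
\end{align*}
Put $r_0=1$ and $r_k=4d\theta\ell_k/\ve$ for $1\le k\le N+1$. This sequence decreases to $r_{N+1}=0$. If $r\ge r_{k+1}$, the last line of the display is at least $(2t)^d-\ve(2r)^d$. Consequently, if $r_{k+1}\le r<r_k$ and $B(x,r)$ is deficient, then $h_k(x)$ is within $3r$ of the relative boundary of a plate of stage $k$.

Fix $x_0\in K_N$ and $r<T\le1$. We estimate the measure of the set of such $x$ in $B(x_0,T)$. Those whose last $d-1$ coordinates are within $3r$ of the boundary of $[0,1]^{d-1}$ have measure $\lec rT^{d-1}$. For the others, the planar part of $h_k(x)$ is within $3r$ of an endpoint of a segment of stage $k$. The endpoints involved lie in a disc of radius $5T$, so by \eqref{e:upperreg} there are $\lec1+T/\ell_k$ of them. By \eqref{e:upperreg} and (H3), each accounts for measure $\lec rT^{d-1}$.

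Integrating against $dr/r$, the Carleson integral over $B(x_0,T)\times(0,T)$ is at most a constant times
\[
T^d+T^d\sum_{k=0}^N\frac{r_k}{\ell_k}=T^d\Big(2+\frac{4\pi d}\ve\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:nograph}
If $\Gamma\subseteq\R^n$ is an $L$-Lipschitz graph over a $d$-plane and $(1+L)\theta\le\frac12$, then $\cH^d(\Gamma\cap K_N)\lec(1+L)/N$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a graph over the subspace $V$, so that $|u-u'|\le(1+L)|\pi_V(u-u')|$ for $u,u'\in\Gamma$. Counting dimensions, there is a unit vector $e\in V^\perp\cap\R^{d+1}$. The directions $k\theta$, $0\le k<N$, go through a half turn. So for some $k<N$ there is a unit vector $e'$ parallel to the plates of stage $k$ with $|e-e'|\le\theta$.

Let $Z=h_k(\Gamma\cap K_N)$. If two points of $Z$ differ by $se'$, then (H2) and the graph condition give
\[
|s|-2\theta\ell_{k+1}\le(1+L)\big(\theta|s|+2\theta\ell_{k+1}\big).
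\]
Hence $|s|\le8(1+L)\theta\ell_{k+1}$. By Fubini's theorem, $Z$ has measure $\lec(1+L)\theta\ell_{k+1}$ in each plate of stage $k$. There are $M^k\le2/\ell_k$ plates, and (H3) completes the proof.
\end{proof}

\subsection{Assembling the example}

Let $\Pi=\R\times\{0\}\times\R^{d-1}$ and $v_N=(10dN,10d,0,\dots,0)$, and put
\[
E=\Pi\cup\bigcup_{N\ge100}(K_N+v_N).
\]
Since $K_N\subseteq B(0,3d)$, the sets in this union are at mutual distance at least $4d$, and all of $E$ lies within $13d$ of $\Pi$. So $E$ is closed and Ahlfors $d$-regular. Applying Lemma \ref{l:nograph} in unit balls centered on $K_N+v_N$ and letting $N\to\infty$, we see that $E$ does not have BPLG.

It remains to check WLD. A point $y\in\Pi$ never satisfies \eqref{e:def}. So a deficient ball of radius less than $1$ is centered on some $K_N+v_N$ and is deficient for that set. These balls form a Carleson set by Lemma \ref{l:blindWLD}.

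For any $y\in E$ and $t>13d$, the set $\Pi\cap B(y,t)$ contains a disc of radius $t-13d$. Hence no ball of radius $r\ge13d^2/\ve$ is $\ve$-deficient. The remaining range $1\le r<13d^2/\ve$ has finite $dr/r$-measure, so it also gives a Carleson set. Thus $E$ satisfies WLD, and Theorem \ref{t:bplg} is proved. \qed

\end{document}
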